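\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage,parskip,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\cost}{cost}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\indic{\mathbf{1}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\eps{\varepsilon}

\title{Two thresholds for the density of the set\\ left uncovered by arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

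\begin{abstract}
Give an arithmetic progression of modulus $d$ the cost $\mu(d)/d$, where $\mu$ is multiplicative and $\mu(p^e)=1+(\log p)^a/p$. Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba proved that progressions with distinct large moduli and total cost $C$ miss a set of density $e^{-O(C)}$ when $a>3$, and that there is no positive lower bound when $a=0$. They asked which weights $\mu$ admit such a bound. We show that the critical exponent is $a=1$, and that there is a second transition at an explicit constant $\alpha=1.742\ldots$. For large $C$, the infimum of the uncovered density is $0$ if $a<1$, is $\exp(-\exp(C^{\Theta(1)}))$ if $1<a<\alpha$, and is $\exp(-\Theta(C))$ if $a>\alpha$.
\end{abstract}

\section{Introduction}\label{sec:intro}

For a finite collection $\cA$ of arithmetic progressions, let $\delta(\cA)$ be the density of the integers that lie in none of them. We write $d(A)$ for the modulus of $A$, and call $\cA$ a \emph{covering system} if $\delta(\cA)=0$. Erd\H os~\cite{erdos} asked whether the moduli of a covering system can be distinct and arbitrarily large, and Hough~\cite{Hough} proved that they cannot. The quantitative version of the problem, which goes back to Erd\H os and Graham~\cite{EG}, asks how small $\delta(\cA)$ can be.

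For any given moduli, choosing residues greedily gives $\delta(\cA)\le\prod_A(1-1/d(A))$. Filaseta, Ford, Konyagin, Pomerance and Yu~\cite{FFKPY} showed that this is asymptotically optimal for distinct moduli in $(N,KN]$, provided $K$ does not grow too quickly with $N$. They asked whether, for distinct large moduli, a bound on $\sum_A1/d(A)$ is already enough to keep $\delta(\cA)$ away from zero. Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba~\cite{BBMST} showed that it is not, but that a weighted sum will do.

\begin{definition}[Weight and cost]
A \emph{weight} is a multiplicative function $\mu$ with $\mu(p^e)=1+\lambda(p)/p$ for all primes $p$ and all $e\ge1$, where $\lambda(p)\ge0$. We write $\mu_a$ for the weight with $\lambda(p)=(\log p)^a$. The \emph{cost} of $\cA$ is
\[
 \cost(\cA):=\sum_{A\in\cA}\frac{\mu(d(A))}{d(A)}.
\]
\end{definition}

\begin{definition}[$\Delta_a(C,M)$]
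Let $\Delta_a(C,M)$ be the infimum of $\delta(\cA)$ over all $\cA$ that have distinct moduli, all at least $M$, and cost at most $C$ with respect to $\mu_a$.
\end{definition}

The main theorem of~\cite{BBMST} says that $\Delta_a(C,M)\ge e^{-4C}/2$ when $a>3$ and $M$ is large. It is also shown there that no positive bound in terms of $C$ holds when $\lambda$ is bounded, and the problem of characterising the weights that admit one is posed. The best sufficient condition so far is due to Chen~\cite{Chen}, who reached $\lambda(p)=(\log p)^3(\log\log p)^{1+\eps}$ and showed that passing directly to higher integer moments does not lower the exponent~$3$.

We determine the critical exponent for this problem, and also the critical exponent for the exponential bound of~\cite{BBMST}. They turn out to be different. Let $\alpha=1.742\ldots$ be the solution $a>1$ of
\begin{equation}\label{e:alpha}
 2^{a/(a-1)}-1-\frac{a}{a-1}=a.
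\end{equation}
It is unique, because the left-hand side decreases with $a$.

\begin{theorem}\label{thm:main}
Fix a real number $a$, and fix $M$ sufficiently large in terms of $a$. Then, for all sufficiently large $C$,
\[
 \Delta_a(C,M)=\begin{cases}
 0&\text{if }a<1,\\
 \exp\bigl(-\exp(C^{\Theta(1)})\bigr)&\text{if }1<a<\alpha,\\
 \exp\bigl(-\Theta(C)\bigr)&\text{if }a>\alpha.
 \end{cases}
\]
\end{theorem}

The lower bounds allow repeated moduli. The \emph{multiplicity} of $\cA$ is the largest number of its members that share a modulus.

\begin{theorem}\label{thm:lower}
Let $a>1$, $s\ge1$ and $\eps>0$. Suppose that $\cA$ has multiplicity at most $s$, all moduli at least $M$, and cost at most $C$ with respect to $\mu_a$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $M\ge M_0(a,s)$, then $\delta(\cA)\ge\exp\bigl(-\exp\bigl((C+2)^{O_{a,s}(1)}\bigr)\bigr)$.
\item If $a>\alpha$ and $M\ge M_0(a,s,\eps)$, then $\delta(\cA)\ge(1-\eps)e^{-(1+\eps)C}$.
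\item If $M\ge M_0(a,s,\eps,C)$, then $\delta(\cA)\ge(1-\eps)\prod_{A\in\cA}(1-1/d(A))$.
\end{enumerate}
\end{theorem}

By part (c), the greedy choice of residues is asymptotically optimal for \emph{every} set of large moduli of bounded cost, as soon as $a>1$. In the other direction we have the following.

\begin{theorem}\label{thm:upper}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $\mu$ be a weight with $\lambda(p)=O(\log p)$ and $\sum_p\lambda(p)/(p\log p)<\infty$. There is a constant $C$ such that, for all $M$ and $\eps>0$, some $\cA$ with distinct moduli at least $M$ has $\cost(\cA)\le C$ and $\delta(\cA)<\eps$.
\item If $1<a<\alpha$, there is $c>0$ such that $\Delta_a(C,M)\le\exp(-\exp(C^c))$ for every $M$ and all $C\ge C_0(a,M)$.
\end{enumerate}
\end{theorem}

Both constructions leave an uncovered set that can itself be covered by progressions of small total cost, inside which we then sieve again. The basic ingredient is a recursive partition of $\Z$, similar in spirit to the exact coverings of~\cite{FFKPY}, in which the largest prime is used first. For part (b) we make many progressions pass through common random points. This device comes from the work of Balister and Walker Mackay~\cite{BW} on multiple coverings.

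For the lower bounds we modify the \emph{distortion method} of~\cite{BBMST}. That method reveals a random integer one prime at a time, in a fixed order, and reacts to a progression only when its last prime is reached. Our process looks ahead. As soon as many progressions with the same remaining modulus have survived, it starts to steer away from them at all of their remaining primes, using weights borrowed from the Lov\'asz local lemma~\cite{EL}. If the steering becomes too strong at some prime, that prime is revealed at once, out of order. The number of progressions with a given remaining modulus is controlled by fractional moments, through a form of the convexity argument of~\cite{BW} and of Dai, Li, Li and Yi~\cite{DLLY}.

We do not settle the behaviour at the two thresholds themselves. In particular, a positive lower bound fails for $\lambda(p)=\log p/(\log\log p)^{1+\eps}$ and holds for $\lambda(p)=(\log p)^{1+\eps}$, but the case $\lambda(p)=\log p$ remains open.

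\section{Some number theoretic background}

The letters $p$ and $q$ denote primes, and $[n]:=\{1,\dots,n\}$. We write $P^+(n)$ and $P^-(n)$ for the largest and smallest prime factors of $n$, and $\omega(n)$ for the number of distinct prime factors. The \emph{top prime} of a progression $A$ is $P^+(d(A))$. Every weight satisfies $\mu(d)\le\mu(dd')\le\mu(d)\mu(d')$.

The only facts about primes that we need are Mertens' estimates
\[
 \sum_{q\le x}\frac1q=\log\log x+O(1),\qquad \sum_{q\le x}\frac{\log q}{q}=\log x+O(1).
\]
By partial summation, for fixed $c>0$,
\[
 \sum_{q\le x}\frac{(\log q)^c}{q}\ll(\log x)^c,\qquad \sum_{q>x}\frac1{q(\log q)^c}\ll(\log x)^{-c}.
\]
Moreover, if $f_q\ge0$ and $f_q=c/q+O(q^{-5/4})$, then
\begin{equation}\label{e:euler}
 \prod_{y<q\le x}(1+f_q)\asymp\Bigl(\frac{\log x}{\log y}\Bigr)^c\qquad\text{for }3/2\le y\le x.
\end{equation}
We use~\eqref{e:euler} to estimate sums of multiplicative functions over integers whose prime factors lie in a given range.

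\section{A simple construction}\label{sec:simple}

In this section and the next, $\mu$ is a weight with $\lambda(q)=O((\log q)^2)$, and implied constants may depend on $\lambda$. Given an integer $W\ge2$ and a prime $p>W$, let $\cN_p$ be the set of square-free $n$ with $P^+(n)=p$ and $P^-(n)>W$. Put
\[
 k_p:=\sum_{n\in\cN_p}\frac{\mu(n)}n\asymp\frac{\log p}{p\log W},\qquad
 E(p):=\frac{\lambda(p)}{\log p}+\sum_{q<p}\frac{\lambda(q)}{q\log q}.
\]

\begin{lemma}\label{lem:tree}
There is a constant $K_1$, depending only on $\lambda$, with the following property. For each $p>W$ there is a finite partition $\cP_p$ of\/ $\Z$ into progressions, which includes distinct parts $R_p(n,i)$ of modulus $n$ for all $n\in\cN_p$ and $i\in[W]$. If $I\subseteq[W]$ and $|I|\ge K_1E(p)\log W$, then the collection $\cP_p(I)$ obtained by deleting all parts $R_p(n,i)$ with $i\in I$ satisfies
\[
 \cost(\cP_p(I))\le1-|I|k_p/2.
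\]
\end{lemma}
\begin{proof}
We define $\cP_p$ recursively. Split $\Z$ into its $p$ classes modulo $p$, and call $W$ of them $R_p(p,1),\dots,R_p(p,W)$. For each prime $q\in(W,p)$ take one further class $x+p\Z$; there are enough classes, as there are at most $p-W$ such primes. Subdivide this class into the progressions $x+pR$ with $R\in\cP_q$, and set $R_p(pn,i):=x+pR_q(n,i)$.

In total we perform one splitting for each $n\in\cN_p$. It divides a progression of modulus $n/q$ into $q$ progressions of modulus $n$, where $q=P^-(n)$. This raises the cost by $\mu(n/q)\lambda(q)/n\le\mu(n)\lambda(q)/n$. For $q<p$, the sum of $\mu(n)/n$ over $n\in\cN_p$ with $P^-(n)=q$ is $O(\log p/(pq\log q))$ by~\eqref{e:euler}, while $n=p$ contributes $O(1/p)$. Hence
\[
 \cost(\cP_p)\le1+O\Bigl(\frac{\log p}pE(p)\Bigr)\le1+\tfrac12K_1k_pE(p)\log W
\]
for a suitable $K_1$. The deleted parts have cost $|I|k_p$.
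\end{proof}

Random translations allow us to use many of these partitions at once.

\begin{lemma}\label{lem:translate}
Let $\cR_1,\dots,\cR_t$ be finite collections of progressions, and let $v_1,\dots,v_t$ be independent uniform residues modulo a common multiple of all their moduli. Let $\cR$ consist of the non-empty sets $\bigcap_i(v_i+R_i)$ with $R_i\in\cR_i$. Then $\E[\cost(\cR)]\le\prod_i\cost(\cR_i)$.
\end{lemma}
\begin{proof}
A non-empty intersection is a progression whose modulus divides $\prod_id(R_i)$. So its cost is at most $\prod_i\mu(d(R_i))$ times its density. The expected density of $\bigcap_i(v_i+R_i)$ is $\prod_i1/d(R_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
Here $E(p)$ is bounded, so we can fix $W$ with $W\ge K_1E(p)\log W$ for all $p$. We maintain two finite collections $\cA$ and $\cB$ that together cover $\Z$. The moduli in $\cA$ are distinct and at least $M$, and those in $\cB$ are divisible by $2^W$. Initially $\cA$ is empty and $\cB$ consists of all classes modulo $2^W$, so $\cost(\cB)=\mu(2)$.

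To \emph{treat} a member $B=x+d\Z$ of $\cB$, choose a finite set $P$ of primes with $1\le W\sum_{p\in P}k_p\le2$. We take these primes larger than $M$, $W$ and all primes used so far, which is possible as $k_p\to0$ and $\sum_p k_p=\infty$. By Lemmas~\ref{lem:tree} and~\ref{lem:translate}, there are integers $v_p$ and a collection $\cR$ of cost at most $e^{-1/2}$ such that $\cR$ and the progressions $v_p+R_p(n,i)$, for $p\in P$, $n\in\cN_p$ and $i\in[W]$, cover $\Z$.

Replace $B$ by the progressions $x+dR$ with $R\in\cR$. These cost at most $e^{-1/2}\mu(d)/d$. For each $p,n,i$, add to $\cA$ the progression of modulus $dn/2^i$ that contains $x+d(v_p+R_p(n,i))$. As $n$ is odd and $P^+(dn/2^i)=p$, the moduli in $\cA$ remain distinct. The cost of $\cA$ grows by at most
\[
 2^W\,\frac{\mu(d)}d\,W\sum_{p\in P}k_p\le2^{W+1}\,\frac{\mu(d)}d.
\]
In each round we treat every progression that belonged to $\cB$ at the start of the round. After $t$ rounds,
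\[
 \delta(\cA)\le\cost(\cB)\le\mu(2)e^{-t/2}\qquad\text{and}\qquad\cost(\cA)\le\frac{2^{W+1}\mu(2)}{1-e^{-1/2}}.\qedhere
\]
\end{proof}

\section{A randomised construction}

When $a>1$, Lemma~\ref{lem:tree} needs $|I|$ to grow with $p$. We obtain large sets $I$ from the divisors of an integer with unusually many small prime factors.

Fix $1<a<\alpha$ and $\mu=\mu_a$, and put $\ell:=a/(a-1)>2$ and $u:=2^\ell$. We claim that there is $\beta>1$ with
\begin{equation}\label{e:beta}
 u\log2>(a-1)\beta+1\qquad\text{and}\qquad (u-u\log u-1)+u\log2+(\beta-1)>a.
\end{equation}
Indeed, the first inequality says that $\beta<\beta_0:=(\ell-1)(u\log2-1)$, and we have $\beta_0>1$. At $\beta=\beta_0$ the left-hand side of the second is $2^\ell-1-\ell$, which exceeds $a$ because $a<\alpha$. So any $\beta$ slightly below $\beta_0$ will do.

\begin{lemma}\label{lem:gadget}
For each large integer $z$ there are finite collections $\cA$ and $\cB$ that together cover $\Z$, such that $\cA$ has distinct moduli greater than $z$, $\cost(\cA)\ll(\log z)^\beta$ and $\cost(\cB)\le1/z$.
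\end{lemma}
\begin{proof}
Let $Q$ be the product of the primes up to $z$, and put
\[
 k:=\lfloor u\log\log z\rfloor,\qquad W:=z^k,\qquad y:=\exp\bigl((\log z)^\beta\bigr).
\]
Then $\log W=(\log z)^{1+o(1)}$, so $y>W$. For each prime $p\in(y,y^2]$, choose a uniform residue $u_p$ modulo $Q$ and a translation $v_p$ as in Lemma~\ref{lem:translate}, all independently. Let $\cA$ consist of the progressions
\[
 (u_p+m\Z)\cap\bigl(v_p+R_p(n,m)\bigr),\qquad y<p\le y^2,\quad n\in\cN_p,\quad m\mid Q,\quad m\le W.
\]
Their moduli $mn$ are distinct and square-free, so $\cost(\cA)\ll\log y$ by~\eqref{e:euler}.

Fix a class $x$ modulo $Q$. Call $p$ \emph{good} for $x$ if $\gcd(x-u_p,Q)$ has exactly $k$ prime factors, and in that case let $I_p\subseteq[W]$ be the set of its $2^k$ divisors. These events are independent for different $p$, and each has probability
\[
 \varpi\ge\prod_{q\le z}\Bigl(1-\frac1q\Bigr)\cdot\frac1{k!}\Bigl(\sum_{q\le z}\frac1q-O(\log k)\Bigr)^k=(\log z)^{u-u\log u-1-o(1)}.
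\]
Here the term $O(\log k)$ bounds the sum of the reciprocals of any $k$ primes. Since $E(p)\log W\le(\log z)^{(a-1)\beta+1+o(1)}$, the first inequality in~\eqref{e:beta} shows that Lemma~\ref{lem:tree} applies to $I_p$.

If an integer in the class $x$ is not covered by $\cA$, then it lies in a member of $v_p+\cP_p(I_p)$ for every $p$ that is good for $x$. Let $\cB$ consist of all the resulting intersections with $x+Q\Z$, for all $x$. Applying Lemma~\ref{lem:translate} for fixed $(u_p)$, and then averaging over $(u_p)$, gives
\[
 \E[\cost(\cB)]\le\mu(Q)\prod_{y<p\le y^2}\bigl(1-\varpi2^{k-1}k_p\bigr)
 \le\exp\Bigl(O((\log z)^a)-\Omega\Bigl(\varpi2^k\frac{\log y}{\log W}\Bigr)\Bigr).
\]
By the second inequality in~\eqref{e:beta}, this is at most $1/z$ for large $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(b)]
Apply Lemma~\ref{lem:gadget} with $z:=\lceil\exp(C^{1/(2\beta)})\rceil$. For the members $B$ of $\cB$, choose disjoint sets $P_B$ of large primes, not used so far, with $z\le\sum_{p\in P_B}1/p\le z+1$ and $\mu(p)\le2$. Add to $\cA$ all progressions $B\cap p\Z$ with $p\in P_B$. The moduli remain distinct, and the cost grows by at most $2(z+1)/z$, so it is $O(C^{1/2})$. At most a proportion $e^{-z}$ of each $B$ is now uncovered. Hence $\delta(\cA)\le e^{-z}\cost(\cB)\le e^{-z}$.
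\end{proof}

\section{The distortion method with look-ahead}\label{sec:method}

From now on $\cA$ has multiplicity at most $s$ and all moduli at least $M\ge2$. Let $Q=\prod_qq^{\nu_q}$ be the least common multiple of the moduli. We generate a random $X\in\Z/Q\Z$ by revealing its coordinates $X_q\in\Z/q^{\nu_q}\Z$ one at a time, in an order that depends on the values seen. An instruction to reveal a prime that does not divide $Q$ is ignored.

At any moment, a progression $B$ with $d(B)\mid Q$ is \emph{alive} if it is consistent with the revealed coordinates. Its \emph{remaining modulus} $r(B)$ is the largest divisor of $d(B)$ composed of unrevealed primes. Let $\kappa$ be the multiplicative function with $\kappa(q^e)=1+q^{-1/4}$, and define
\[
 u(B):=\frac{\indic(B\text{ is alive})}{r(B)},\qquad w(B):=\kappa(r(B))\,u(B).
\]
We call $w(B)$ the \emph{mass} of $B$. Note that $w(B)<1$ when $r(B)>1$.

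Each member of $\cA$ starts out \emph{passive}. It stays passive until it ceases to be alive, or until we \emph{activate} or \emph{discard} it. We shall always obey the following rule.
\begin{center}
\emph{A prime is never revealed while it is the top prime of a passive progression.}
\end{center}
Thus a passive $A$ has $r(A)>1$ and $P^+(r(A))=P^+(d(A))$. The process may also \emph{abort}, after which all quantities are frozen. It \emph{succeeds} if it reveals every coordinate without aborting and $X$ lies in no member of $\cA$.

We now say how a prime $q$ is revealed. Let $\cL$ be the set of activated, alive $A$ with $q\mid r(A)$. If
\begin{equation}\label{e:abort}
 \sum_{A\in\cL}w(A)>q^{-1/4},
\end{equation}
we abort. Otherwise, for $A\in\cL$ with $q^e\,\|\,r(A)$, let $A_q$ be the image of $A$ in $\Z/q^{\nu_q}\Z$ and put $t_A:=q^ew(A)/\kappa(q)\le1$. This is the mass that $A$ will have if it stays alive. We choose $X_q=v$ with probability proportional to
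\[
 f(v):=\prod_{A\in\cL}\bigl(1-t_A\indic(v\in A_q)\bigr).
\]
Writing a bar for the uniform average over $v$, we have
\begin{equation}\label{e:fbar}
 \bar f\ge1-\frac1{\kappa(q)}\sum_{A\in\cL}w(A)\ge\frac1{\kappa(q)}.
\end{equation}
So, given the past, $X_q$ lies in any class modulo $q^e$ with probability at most $\kappa(q)q^{-e}$. In particular, \emph{$w(B)$ is a supermartingale for every $B$}.

Whenever we speak of the mass of an activated or discarded progression without naming a time, we mean its mass at the moment of activation or discarding.

\begin{lemma}\label{lem:fail}
The probability that the process does not succeed is at most the probability that it aborts plus the expected total mass of the discarded progressions.
\end{lemma}
\begin{proof}
When the last remaining prime of an activated, alive $A$ is revealed, $t_A=1$ and so $f$ vanishes on $A_q$. Thus $X$ lies in no activated progression, and no progression is passive at the end. If there is no abort, the final value of $w(A)$ is $\indic(X\in A)$. Now apply optional stopping to each $w(A)$ from the moment that $A$ is discarded.
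\end{proof}

The factor $\kappa$ is far too crude for our final estimate, and the next lemma replaces it. It is a sequential version of the bounds for the distribution conditioned by the local lemma (see~\cite{HSS}). For $d(B)\mid Q$, write $A\sim B$ if $\gcd(r(A),r(B))>1$ at the current moment. Let $H_B$ start at $0$ and increase by $-\log(1-w(A))$ whenever a progression $A$ with $A\sim B$ is activated.

\begin{lemma}\label{lem:lookahead}
At any stopping time, $\E[e^{-H_B}u(B)]\le1/d(B)$.
\end{lemma}
\begin{proof}
It is enough to show that
\[
 \Psi:=e^{-H_B}u(B)\prod_{A\text{ activated},\ A\sim B}(1-w(A))^{-1}
\]
is a supermartingale, where the product uses the current masses. Activations do not change $\Psi$. Suppose that $q$ is revealed, and let $\cM$ be the set of activated, alive $A$ with $A\sim B$ just beforehand.

The factors from $\cM\setminus\cL$ do not change, and no new factors appear. Each $A\in\cM\cap\cL$ afterwards contributes either $1$ or $(1-t_A)^{-1}$, and the latter only if $X_q\in A_q$. When $X_q=v$, the product of these contributions with $f(v)$ is therefore at most
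\[
 g(v):=\prod_{A\in\cL\setminus\cM}\bigl(1-t_A\indic(v\in A_q)\bigr).
\]
Let $u_v$ be the new value of $u(B)$. If $q\mid r(B)$, then $\cL\subseteq\cM$ and $g=1$. Otherwise $u_v$ does not depend on $v$. In both cases the uniform average of $u_vg(v)$ is $u(B)\bar g$. So the conditional expectation of the new value of $\Psi$ is at most
\[
 \Psi\cdot\frac{\bar g}{\bar f}\prod_{A\in\cM\cap\cL}(1-w(A)).
\]
Finally, $\bar g-\bar f\le\kappa(q)^{-1}\sum_{A\in\cM\cap\cL}w(A)$. By~\eqref{e:fbar},
\[
 \frac{\bar g}{\bar f}\le1+\sum_{A\in\cM\cap\cL}w(A)\le\prod_{A\in\cM\cap\cL}(1-w(A))^{-1}.\qedhere
\]
\end{proof}

Define the \emph{distortion} $H$ to be the sum of $-\log(1-w(A))$ over all activated $A$. As in~\cite[Section 3]{BBMST}, Jensen's inequality turns a bound on the distortion into a bound on the density.

\begin{lemma}\label{lem:density}
If the process succeeds with probability $P>0$, then $\delta(\cA)\ge Pe^{-\E[H]/P}$.
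\end{lemma}
\begin{proof}
For $B=x+Q\Z$ we have $H_B=H$. Summing Lemma~\ref{lem:lookahead} over the uncovered classes $x$ gives $\delta(\cA)\ge\E[e^{-H}\indic(\text{success})]$. Now apply Jensen's inequality conditionally on success.
\end{proof}

A \emph{class} is the set of all passive progressions with a given remaining modulus $r$, and $c_r$ denotes its size. We shall activate and discard whole classes, and in either case we say that the class is \emph{removed}. Classes merge as primes are revealed, and the last lemma of this section limits how quickly they grow.

\begin{lemma}\label{lem:moment}
Let $\ell>1$ and $\tau>0$, and let $t_q\in[\tau,1/2]$ for each prime $q$. Let $\sigma\le\sigma'$ be stopping times, and fix a prime $p$. Suppose that all classes with top prime $p$ have size at most $T_0$ at time $\sigma$. Suppose also that the primes $q$ revealed between $\sigma$ and $\sigma'$ always satisfy $\sum(t_q^{1-\ell}-1)/q\le\log G$. Then, for $T>0$, the expected total mass of the classes with top prime $p$ that are removed between $\sigma$ and $\sigma'$ while of size greater than $T$ is
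\[
 \ll_{\ell,\tau}\frac{G\,T_0^\ell\,T^{1-\ell}}p\exp\Bigl(\sum_{q<p}\frac{(1-t_q)^{1-\ell}}q\Bigr).
\]
\end{lemma}
\begin{proof}
Suppose that $q<p$ is revealed, and let $P^+(r)=p$ and $q\nmid r$. The new value of $c_r$ is $c_r'=c_r+\sum_{e\ge1}Z_e$, where $0\le Z_e\le c_{rq^e}$ and $\E[Z_e]\le\kappa(q)q^{-e}c_{rq^e}$. Put $S_e:=\sum_{i=0}^ec_{rq^i}$, and add the $Z_e$ one at a time. By convexity, adding $Z_e$ raises the $\ell$th power of the sum by at most
\[
 (S_{e-1}+Z_e)^\ell-S_{e-1}^\ell\le\frac{Z_e}{c_{rq^e}}\bigl(S_e^\ell-S_{e-1}^\ell\bigr),
\]
where terms with $c_{rq^e}=0$ are omitted. Hence
\[
 \E[(c_r')^\ell]\le c_r^\ell+\kappa(q)\sum_{e\ge1}q^{-e}\bigl(S_e^\ell-S_{e-1}^\ell\bigr).
\]
For $e=1$ we use $S_1^\ell\le t_q^{1-\ell}c_r^\ell+(1-t_q)^{1-\ell}c_{rq}^\ell$. For $e\ge2$ we use $S_e^\ell\le(e+1)^\ell\sum_{i\le e}c_{rq^i}^\ell$. This gives
\begin{equation}\label{e:step}
 \E[(c_r')^\ell]\le g_qc_r^\ell+\sum_{i\ge1}\frac{h(q^i)}{q^i}c_{rq^i}^\ell,
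\end{equation}
where
\begin{align*}
 g_q&:=1+\kappa(q)\Bigl(\frac{t_q^{1-\ell}-1}q+\sum_{e\ge2}\frac{(e+1)^\ell}{q^e}\Bigr),\\
 h(q^i)&:=\kappa(q)\Bigl(\indic(i=1)(1-t_q)^{1-\ell}+\sum_{e\ge\max(i,2)}\frac{(e+1)^\ell}{q^{e-i}}\Bigr).
\end{align*}
Extend $h$ multiplicatively. Then $h\ge\kappa$, and
\[
 g_q=1+\frac{t_q^{1-\ell}-1}q+O(q^{-5/4}),\qquad\sum_{i\ge1}\frac{h(q^i)}{q^i}=\frac{(1-t_q)^{1-\ell}}q+O(q^{-5/4}).
\]

Let $\Phi:=\sum_{P^+(r)=p}h(r)c_r^\ell/r$. By~\eqref{e:step}, revealing $q<p$ multiplies $\Phi$ by at most $g_q$ in expectation. By our rule, revealing a prime $q\ge p$ does not change $\Phi$. So $\Phi$ divided by the product of the $g_q$ over the primes revealed since $\sigma$ is a supermartingale, and removing a class decreases it. That product is $O(G)$ up to time $\sigma'$. It follows that the expected sum of $h(r)c_r^\ell/r$ over the removed classes is
\[
 \ll G\,T_0^\ell\sum_{P^+(r)=p}\frac{h(r)}r\ll\frac{G\,T_0^\ell}p\exp\Bigl(\sum_{q<p}\frac{(1-t_q)^{1-\ell}}q\Bigr).
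\]
A class with $c_r>T$ has mass $\kappa(r)c_r/r\le T^{1-\ell}h(r)c_r^\ell/r$, and the result follows.
\end{proof}

\section{The lower bound: defining the process}

Fix $a>1$, let $\mu=\mu_a$, and suppose that $\cost(\cA)\le C$. Choose $b\in(1,a)$, with $b>\alpha$ if $a>\alpha$. Choose $\eta\in(0,(b-1)/2)$ and define $\ell>1$ by
\begin{equation}\label{e:ell}
 (b-1-2\eta)(\ell-1)=1+2\eta.
\end{equation}
As $\eta\to0$ we have $\ell\to b/(b-1)$. So when $a>\alpha$ we may, by~\eqref{e:alpha}, take $\eta$ so small that
\begin{equation}\label{e:gap}
 2^\ell-1-\ell\le b-\eta.
\end{equation}
Put $m:=(b+4)/\eta$ and $D:=2(2m)^m$, and let $N$ be the least integer with $(1+1/D)^N\ge D$.

The process has two further parameters: a large real number $y_0$ and an integer $j_0\ge0$. Implied constants depend only on $a$ and $s$. We write $o(1)$ for a quantity that tends to $0$ as $y_0\to\infty$, uniformly in $\cA$, $C$ and $j_0$. Define
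\[
 \log y_{j+1}:=(\log y_j)^{1+1/D},\qquad\log Y_j:=(\log y_j)^D,\qquad\theta_q:=\frac{(\log q)^b}q.
\]
Each prime lies in $(y_j,Y_j]$ for at most $N$ values of $j$. We take $y_0$ so large that $\log y_0\ge s$ and that $\theta_q$ is decreasing and at most $1/2$ for $q>y_0$. For $p\le Y_j$, put
\[
 U_j(p):=(\log p)^{b-1-\eta}\log y_j,\qquad
 T_j(p):=\begin{cases}0&\text{if }p\le y_{j+1},\\(\log p)^{-\eta}U_j(p)&\text{if }p>y_{j+1}.\end{cases}
\]

We begin by discarding every $A$ whose top prime $p$ satisfies $p\le Y_0$ or $\omega(d(A))>4\log\log p$. We reveal all primes up to $y_0$, and then run stages $j=0,1,2,\dots$.

During a stage, the \emph{load} of $q$ is the total mass of the progressions $A$ activated so far in that stage that had $q\mid r(A)$ when activated. If $j\ge j_0$, a prime $q$ is \emph{overloaded} when its load exceeds $\theta_q$. If $j<j_0$, no prime counts as overloaded. In stage $j$ we repeatedly perform the first of the following steps that applies, breaking ties by any fixed rule.
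\begin{enumerate}[label=(S\arabic*)]
\item Discard a class with top prime $p\le Y_j$ and size greater than $U_j(p)$.
\item Take the smallest unrevealed overloaded prime $q$. If there are passive progressions with top prime $q$, activate them all. Otherwise reveal $q$, and say that it was revealed \emph{early}. Abort if the reciprocals of the primes revealed early in this stage now sum to more than $1$.
\item Activate a class with top prime $p\le Y_j$ and size greater than $T_j(p)$.
\item Reveal the remaining primes up to $y_{j+1}$ in increasing order, and end the stage.
\end{enumerate}
Since $T_j(p)=0$ for $p\le y_{j+1}$, the rule of Section~\ref{sec:method} is obeyed. All progressions activated in stage $j$ have top prime at most $Y_j$, so only primes in $(y_j,Y_j]$ carry a load.

\begin{lemma}\label{lem:basic}
The following hold in stage $j$, before step \textup{(S4)}.
\begin{enumerate}[label=\textup{(\alph*)}]
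\item Whenever \textup{(S1)} does not apply, the passive progressions with a given top prime $p\le Y_j$ have total mass at most $(\log p)^{-\eta/2}\theta_p$.
\item If $j\ge j_0$, the load of each prime $q$ is at most $3\theta_q$.
\item The revealed primes greater than $y_j$ have reciprocal sum at most $2N$.
\end{enumerate}
\end{lemma}
\begin{proof}
All primes up to $y_j$ have been revealed, so by~\eqref{e:euler} the mass in (a) is at most
\[
 U_j(p)\sum_{\substack{P^+(r)=p\\P^-(r)>y_j}}\frac{\kappa(r)}r\ll U_j(p)\frac{\log p}{p\log y_j}=(\log p)^{-\eta}\theta_p.
\]
This proves (a) for large $y_0$.

By (a), a step that activates progressions with top prime $p$ adds at most $\theta_p\le\theta_q$ to the load of each $q\le p$, and adds nothing for $q>p$. Once $q$ is overloaded, its load can grow only through an activation in (S2) with $p=q$, which happens at most once. This proves (b).

The primes in (c) were revealed early in stages $i\le j$ with $Y_i>y_j$. There are at most $N$ such stages, and each contributes at most $2$.
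\end{proof}

\section{The lower bound: bounding the probability of failure}

\begin{lemma}\label{lem:discard}
If $M$ is large enough in terms of $y_0$, the expected total mass of the discarded progressions is $o(1)$.
\end{lemma}
\begin{proof}
The series $\sum_{P^+(d)\le Y_0}\kappa(d)/d$ converges, so its tail over $d\ge M$ is $o(1)$ for large $M$. The other progressions discarded at the start have total mass at most
\[
 s\sum_{p>Y_0}(\log p)^{-4}\sum_{P^+(d)=p}\frac{e^{\omega(d)}\kappa(d)}d\ll\sum_{p>Y_0}\frac{(\log p)^{e-4}}p=o(1).
\]

Now consider the classes with top prime $p\in(y_j,Y_j]$ that are discarded in stage $j$. Here $p>Y_0$, so $j\ge1$. We apply Lemma~\ref{lem:moment} with exponent $m$ in place of $\ell$, with $t_q=1/(2m)$ for all $q$, and with
\[
 T=U_j(p),\qquad T_0=(\log p)^{-\eta}U_j(p).
\]
Note that $(1-t_q)^{1-m}\le2$ and $t_q^{1-m}\le D/2$. Let $\sigma'$ be the start of (S4) in stage $j$. Here and below, a stopping time that is not reached is taken to be the end of the process.

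If $p\le Y_{j-1}$, let $\sigma$ be the start of (S4) in stage $j-1$. At that time the classes with top prime $p$ have size at most $T_{j-1}(p)\le T_0$. By Lemma~\ref{lem:basic}(c), we may take
\[
 G\ll\Bigl(\frac{\log y_j}{\log y_{j-1}}\Bigr)^{D/2}\le\log p.
\]
If $p>Y_{j-1}$, let $\sigma$ be the start of the process, when all classes have size at most $s\le T_0$. We may then take $G\ll(\log y_j)^{D/2}\le\log Y_{j-1}<\log p$.

In both cases the expected mass discarded is
\[
 \ll\frac{(\log p)^3}p\,T_0^mT^{1-m}=\frac{(\log p)^{3-\eta m}}p\,U_j(p)\le\frac1{p\log p}.
\]
Each $p$ occurs for at most $N$ values of $j$, and $\sum_{p>Y_0}1/(p\log p)=o(1)$.
\end{proof}

The next estimate is an adaptive form of the second moment bound in~\cite{BBMST}.

\begin{lemma}\label{lem:crude}
The probability of aborting because of~\eqref{e:abort} is $o(1)$.
\end{lemma}
\begin{proof}
Such an abort can occur only at a prime $q>y_0$. A progression that is activated before $q$ is revealed was activated in a stage with $y_j<q$. So its top prime is at most $Y:=\exp((\log q)^D)$.

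Take $A,A'\in\cA$ with top primes at most $Y$, and with $q^e\,\|\,d(A)$ and $q^{e'}\,\|\,d(A')$ for some $e,e'\ge1$. Write $L:=\lcm(r(A),r(A'))$. While $q$ is unrevealed,
\[
 w(A)w(A')\le\indic(A\text{ and }A'\text{ are alive})\,\frac{\kappa(L)^2}{L\,q^{\min(e,e')}},
\]
and the right-hand side is a supermartingale by~\eqref{e:fbar}. Sum its initial value over all pairs. This shows that the sum in~\eqref{e:abort}, at the moment we try to reveal $q$, has second moment
\[
 \ll\frac1{q^2}\prod_{p\le Y}\Bigl(1+\kappa(p)^2\sum_{i\ge1}\frac{2i+1}{p^i}\Bigr)\ll\frac{(\log q)^{3D}}{q^2}.
\]
By Markov's inequality, the required probability is $\ll\sum_{q>y_0}(\log q)^{3D}q^{-3/2}=o(1)$.
\end{proof}

The two thresholds in Theorem~\ref{thm:main} come from the two estimates in the following lemma.

\begin{lemma}\label{lem:early}
The probability of aborting because too many primes are revealed early is $O\bigl((C+1)(\log y_{j_0})^{-\eta/2}\bigr)$. If $a>\alpha$, it is $O\bigl((\log y_{j_0})^{-\eta/2}\bigr)$.
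\end{lemma}
\begin{proof}
Fix $j\ge j_0$ and put $k:=4\log\log Y_j=4D\log\log y_j$. Every progression activated in stage $j$ has $\omega(d(A))\le k$. Let $W_j$ be the mass activated by (S3) in this stage, and let $S$ be the sum of $\theta_q$ over the primes that become overloaded in it.

By Lemma~\ref{lem:basic}(a), the mass activated by (S2) is at most $(\log y_j)^{-\eta/2}S\le S/(2k)$. Each activated progression contributes to at most $k$ loads. So $S\le k(W_j+S/(2k))$, that is, $S\le2kW_j$. If the stage aborts because of early primes, then $S\ge(\log y_j)^b$. The probability of this is therefore at most
\begin{equation}\label{e:markov}
 2k\,\E[W_j]\,(\log y_j)^{-b}.
\end{equation}

If $\omega(d)\le k$, then $\kappa(d)\le\exp(2k^{3/4})\le\log y_j$. Since masses are supermartingales and $\sum_A1/d(A)\le C$, we have
\begin{equation}\label{e:W1}
 \E[W_j]\le C\log y_j\le C(\log y_j)^{b-\eta}.
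\end{equation}

Now suppose that $a>\alpha$. The top primes $p\le y_{j+1}$ contribute at most
\[
 s\sum_{P^+(d)\le y_{j+1}}\frac{\kappa(d)}d\ll\log y_{j+1}\le(\log y_j)^{b-\eta}
\]
to $\E[W_j]$. For $p>y_{j+1}$, apply Lemma~\ref{lem:moment} from the start of the process to the start of (S4) in stage $j$, with $\ell$ as in~\eqref{e:ell}, $T_0=s$ and $T=T_j(p)$. Take $t_q=1/2$ for $q\le y_j$ and $t_q=\tau$ for $q>y_j$, where the constant $\tau\in(0,1/2]$ satisfies $(1-\tau)^{1-\ell}\le1+\eta$. By Lemma~\ref{lem:basic}(c), we may take $G\ll(\log y_j)^{2^{\ell-1}-1}$. So $p$ contributes
\[
 \ll(\log y_j)^{2^{\ell-1}-1}\cdot\frac{(\log y_j)^{1-\ell}}{(\log p)^{1+2\eta}}\cdot\frac{(\log y_j)^{2^{\ell-1}}}p\Bigl(\frac{\log p}{\log y_j}\Bigr)^{1+\eta}
 \le\frac{(\log y_j)^{2^\ell-1-\ell}}{p(\log p)^\eta}.
\]
Summing over $p$ and using~\eqref{e:gap}, we obtain
\begin{equation}\label{e:W2}
 \E[W_j]\ll(\log y_j)^{b-\eta}.
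\end{equation}
The lemma follows on substituting~\eqref{e:W1} or~\eqref{e:W2} into~\eqref{e:markov} and summing over $j\ge j_0$.
\end{proof}

\section{The lower bound: bounding the distortion}

Put $K:=\exp\bigl(2\sum_{j<j_0}\sum_{p\le Y_j}\theta_p\bigr)$. Then $K=1$ if $j_0=0$, and in general $\log K\ll(\log Y_{j_0})^b$.

\begin{lemma}\label{lem:distortion}
There is $\rho=o(1)$ with $0<\rho\le1$ such that
\[
 \E[H]\le(1+o(1))\,K\sum_{A\in\cA}\frac{\mu(d(A))^\rho}{d(A)}.
\]
\end{lemma}
\begin{proof}
Suppose that $A$ is activated in stage $j$. Then $w(A)=o(1)$ by Lemma~\ref{lem:basic}(a). Also $r(A)$ has $O(\log\log y_j)$ prime factors, all greater than $y_j$, so $\kappa(r(A))=1+o(1)$. Hence $A$ contributes at most $(1+o(1))u(A)$ to $H$, where $u(A)$ is evaluated at the moment of activation.

We next bound $H_A$, using $-\log(1-x)\le2x$ for $0\le x\le1/2$. In a stage $j<j_0$ nothing is revealed before (S4). So, by Lemma~\ref{lem:basic}(a), the total mass activated in it is at most $\sum_{p\le Y_j}\theta_p$. In a stage $j\ge j_0$, the mass activated among progressions $A'\sim A$ is at most the sum of the loads of the primes dividing $d(A)$. Each prime carries a load in at most $N$ stages, so Lemma~\ref{lem:basic}(b) gives, at all times,
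\[
 H_A\le\log K+6N\sum_{q\mid d(A),\ q>y_0}\theta_q\le\log K+\rho\log\mu(d(A)).
\]
Here $\rho:=12N(\log y_0)^{b-a}$, and we used that $\log\mu(q)\ge(\log q)^a/(2q)$ for $q>y_0$. By Lemma~\ref{lem:lookahead} at the moment when $A$ is activated,
\[
 \E\bigl[u(A)\indic(A\text{ is activated})\bigr]\le\frac{K\mu(d(A))^\rho}{d(A)}.
\]
Summing over $A$ completes the proof.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:lower}}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In each part we choose $M$ large in terms of $y_0$, as Lemma~\ref{lem:discard} requires. We bound the probability $P$ of success using Lemmas~\ref{lem:fail}, \ref{lem:discard}, \ref{lem:crude} and~\ref{lem:early}.

(a) Fix $y_0=y_0(a,s)$ so that the bounds in Lemmas~\ref{lem:discard} and~\ref{lem:crude} sum to at most $1/4$, and so that Lemma~\ref{lem:distortion} gives $\E[H]\le2KC$. This fixes $M_0$ independently of $C$. Now let $j_0$ be least such that the first bound in Lemma~\ref{lem:early} is at most $1/4$. Then $\log y_{j_0}\le(C+2)^{O(1)}$, and so $\log K\le(C+2)^{O(1)}$. Since $P\ge1/2$, Lemma~\ref{lem:density} gives $\delta(\cA)\ge e^{-4KC}/2$.

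(b) Take $j_0=0$, so that $K=1$. The second bound in Lemma~\ref{lem:early} gives $P=1-o(1)$, uniformly in $C$, while $\E[H]\le(1+o(1))C$. Apply Lemma~\ref{lem:density} with $y_0$ large in terms of $a$, $s$ and $\eps$.

(c) Take $j_0=0$ and let $y_0\to\infty$ with $C$ fixed. The first bound in Lemma~\ref{lem:early} gives $P=1-o(1)$. By concavity, $\mu(d)^\rho\le1+\rho\mu(d)$, so $\E[H]\le\sum_A1/d(A)+o(1)$. Lemma~\ref{lem:density} now gives
\[
 \delta(\cA)\ge(1-o(1))\exp\Bigl(-\sum_{A}\frac1{d(A)}\Bigr)\ge(1-o(1))\prod_{A}\Bigl(1-\frac1{d(A)}\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $a<1$ follows from Theorem~\ref{thm:upper}(a). The case $1<a<\alpha$ follows from Theorems~\ref{thm:lower}(a) and~\ref{thm:upper}(b). For $a>\alpha$, the lower bound is Theorem~\ref{thm:lower}(b). For the upper bound, take as moduli the longest run of consecutive primes $p\ge M$, starting from the first, whose cost is at most $C$. Since $\sum_p(\log p)^a/p^2$ converges, these primes have reciprocal sum $C-O(1)$. The uncovered density is then $\prod_p(1-1/p)\le e^{-C+O(1)}$.
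\end{proof}

\end{document}
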